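\documentclass{amsart}
\usepackage{amssymb}
\usepackage{algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZZo}{\ZZ_{\geq 0}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\lmon}{\operatorname{lm}}
\newcommand{\gin}{\operatorname{gin}}

\begin{document}

\title[Generic initial ideals via a Taylor expansion]
{Finitely many generic initial ideals\\ via a Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma, Laso\'n and Leykin proved that the degrees of a tuple of forms
leave only a finite, computable list of possibilities for its generic
grevlex initial ideal, whatever the field and the number of variables.
We give a short proof that uses only textbook commutative algebra in
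finitely many variables and treats all characteristics at once. The main
step is a single Taylor expansion, which shows that forms of high
collective strength are a regular sequence. Stillman's conjecture is
proved along the way. We also recover the strata in the space of
coefficients and the finiteness of grevlex Gr\"obner bases for power
series of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Forms and regular sequences}

Let $K$ be a field and set $R^{(n)}:=K[x_1,\ldots,x_n]$. A {\em form} is a
homogeneous polynomial. Forms $g_1,\ldots,g_s$ of positive degrees
generate an ideal of height at most $s$, with equality precisely when they
are a regular sequence. Our first result says what happens otherwise.

\begin{thm} \label{thm:Taylor}
Let $K$ be algebraically closed, and let $g_1,\ldots,g_s \in R^{(n)}$ be
nonzero forms of positive degrees that generate an ideal of height less
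than $s$. Then, for some $e$, a nontrivial $K$-linear combination of the
$g_i$ of degree $e$ is a sum of at most $(s-1)(e-1)$ products of two forms
of positive degrees less than $e$.
\end{thm}

With some bound depending only on $s$ and the degrees in place of
$(s-1)(e-1)$, this is the theorem of Ananyan and Hochster \cite{AH} that
forms of high collective strength are a regular sequence. For quadrics,
they obtained the bound above in \cite{AH4}.

The closest precedent for our proof is the work of Kazhdan, Lampert and
Polishchuk \cite{KLP}, which builds on that of Schmidt \cite{Schmidt}. We
take from them the idea of expanding local equations of a variety at a
smooth point and comparing homogeneous components. They apply it to
derivatives of a form, and they return to the form itself by Euler's
formula, which restricts the characteristic; see also \cite{Lampert}.
Their criterion for regular sequences of forms of degree at most $d$
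assumes that $d! \neq 0$ in $K$ and invokes \cite[Theorem A]{AH}. What we
add is the observation that the expansion can be applied to the $g_i$
themselves. There are more forms than local equations, so in some linear
combination of the forms the coefficients of all local equations vanish at
the chosen point. This needs no singular loci and no assumption on the
characteristic.

\subsection*{Stillman's conjecture}

We order monomials by grevlex: higher degree wins, and in equal degree
$x^\alpha>x^\beta$ if $\alpha_j<\beta_j$ for the largest $j$ with
$\alpha_j \neq \beta_j$. We write $\lmon(f)$ for the leading monomial of
$f \neq 0$ and $\lmon(I)$ for the initial ideal of an ideal $I$. If $K$ is
infinite and $I \subseteq R^{(n)}$ is homogeneous, then $\lmon(\gamma I)$
is constant for $\gamma$ in a dense open subset of $\GL_n(K)$
\cite[Theorem 15.18]{Eisenbud}. This constant value is the {\em generic
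initial ideal} $\gin(I)$. Our goal is the main theorem of Draisma,
Laso\'n and Leykin \cite{DLL}.

\begin{thm} \label{thm:Main}
There is an algorithm that, given $k$ and $d_1,\ldots,d_k \in \ZZo$, halts
and returns finite sets $S_1,\ldots,S_t$ of monomials with the following
property. Whenever $K$ is an infinite field, $n$ is a natural number, and
$f_1,\ldots,f_k \in K[x_1,\ldots,x_n]$ are forms of degrees
$d_1,\ldots,d_k$, one of the $S_i$ is the minimal monomial generating set
of $\gin \langle f_1,\ldots,f_k \rangle$.
\end{thm}

This implies Stillman's conjecture, which asks for a bound on the
projective dimension of $\langle f_1,\ldots,f_k \rangle$ in terms of
$d_1,\ldots,d_k$ alone. The conjecture was first proved in \cite{AH}, by a
simultaneous induction on several statements about strength, Serre's
conditions and prime ideals. Caviglia, Liang and Meng \cite{CLM} made that
induction effective. Erman, Sam and Snowden \cite{ESS} gave two further
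proofs. The shorter one combines a polynomiality criterion based on Hasse
derivations, dimension theory in infinitely many variables, and
ultraproducts, and it does not produce a bound. The other uses the
polynomiality of an inverse limit ring and Draisma's Noetherianity theorem
\cite{Draisma}. The proof of Theorem~\ref{thm:Main} in \cite{DLL} rests on
these last two results as well, and adds a Buchberger algorithm for
infinite series that branches over $\operatorname{Spec} \ZZ$.

We use none of these results. Theorem~\ref{thm:Taylor} takes their place,
and the remaining steps are short, known arguments, which we credit and
prove where they occur. Our algorithm handles only integers and monomials.
We make no claim that it is practical.

\subsection*{Organization}

Section~\ref{sec:Small} proves Theorem~\ref{thm:Taylor} and deduces that
the $f_i$ lie in a subalgebra generated by a short regular sequence.
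Section~\ref{sec:Initial} contains two lemmas on initial ideals, and
Section~\ref{sec:Main} completes the proof of Theorem~\ref{thm:Main}.
Section~\ref{sec:Strata} is not needed for that proof. It derives two
further results of \cite{DLL}, on strata and on power series, and shows
how to discard the $S_i$ that never occur.

\section{The existence of small subalgebras} \label{sec:Small}

In this section $K$ is algebraically closed and $R:=R^{(n)}$. We use the
fact that $R$ is a regular ring: if $P \subseteq R$ is a prime ideal of
height $c$, then $PR_P$ is generated by $c$ elements
\cite[Corollary 19.14]{Eisenbud}.

\begin{proof}[Proof of Theorem~\ref{thm:Taylor}]
Choose a prime ideal $P$ of height $c<s$ that contains all $g_i$, and
choose $h_1,\ldots,h_c \in P$ that generate $PR_P$. Clearing denominators
gives $u \in R \setminus P$ and $a_{ij} \in R$ with
\[ u g_i=\sum_{j=1}^c a_{ij} h_j \qquad (i=1,\ldots,s). \]
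By the Nullstellensatz, $P$ has a zero $v \in K^n$ with $u(v) \neq 0$. The
$s \times c$ matrix $(a_{ij}(v))$ has more rows than columns, so there is
a nonzero $\lambda \in K^s$ with $\sum_i \lambda_i a_{ij}(v)=0$ for all
$j$. Set $b_j:=u^{-1}\sum_i \lambda_i a_{ij}$. Since $u(x+v)$ is a unit
in $K[[x_1,\ldots,x_n]]$, in that ring we have
\[ \sum_{i=1}^s \lambda_i g_i(x+v)=\sum_{j=1}^c b_j(x+v)\,h_j(x+v). \]
All $2c$ factors on the right have constant term zero, because
$b_j(v)=h_j(v)=0$. Write $b_{j,l}$ and $h_{j,l}$ for their homogeneous
components of degree $l$.

Let $e$ be the largest degree of a $g_i$ with $\lambda_i \neq 0$. Each
$g_i(x+v)$ equals $g_i(x)$ plus terms of lower degree. So comparing
components of degree $e$ yields
\[ \sum_{i:\ \deg g_i=e} \lambda_i g_i
   =\sum_{j=1}^c \sum_{l=1}^{e-1} b_{j,l}\,h_{j,e-l}. \qedhere \]
\end{proof}

We now iterate Theorem~\ref{thm:Taylor}, by the standard descent used in
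\cite{AH} and \cite{ESS}. Fix $d \geq 1$. The {\em type} of a list of
nonzero forms with degrees in $\{1,\ldots,d\}$ is
$\delta=(\delta_d,\ldots,\delta_1) \in \ZZo^d$, where $\delta_e$ counts
the forms of degree $e$. The length of the list is
$|\delta|:=\sum_e \delta_e$. We order types lexicographically, comparing
$\delta_d$ first, and define recursively
\[ B(\delta):=\max\bigl(\{|\delta|\} \cup
   \{B(\epsilon) \mid \epsilon \in \ZZo^d,\ \epsilon<\delta,\
   |\epsilon| \leq 2d|\delta|\}\bigr). \]
The lexicographic order is a well-order, and each evaluation of $B$ calls
for finitely many evaluations at smaller types. Hence the recursion
terminates, and
\[ N(k,d):=B(k,0,\ldots,0) \]
is a computable function of $k$ and $d$. By the definition of $B$, we have
$B(\delta) \leq N(k,d)$ whenever $|\delta| \leq k$.

\begin{prop} \label{prop:Small}
Any $k$ forms in $R$ of degrees at most $d$ lie in $K[g_1,\ldots,g_s]$ for
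some regular sequence $g_1,\ldots,g_s$ of forms of positive degrees with
$s \leq N(k,d)$.
\end{prop}

\begin{proof}
Constants, including zero, lie in every subalgebra and can be dropped. So
it suffices to prove, by induction on $\delta$, that for a list of type
$\delta$ we can achieve $s \leq B(\delta)$.

If the list is a regular sequence (possibly empty), take the list itself.
Otherwise apply Theorem~\ref{thm:Taylor}. Delete from the list one form
that has a nonzero coefficient in the resulting linear combination, and
append the nonzero factors of the products. The algebra generated by the
new list contains the deleted form. One form has been replaced by at most
$2(|\delta|-1)(d-1)$ forms of lower degree, so the new type $\epsilon$
satisfies $\epsilon<\delta$ and $|\epsilon| \leq 2d|\delta|$. The
induction hypothesis now gives $s \leq B(\epsilon) \leq B(\delta)$.
\end{proof}

\section{Variables and degrees in initial ideals} \label{sec:Initial}

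In this section $K$ is any field. For $f \in R^{(n)}$ and $j \leq n$, let
$f^{(j)} \in R^{(j)}$ be the result of setting all variables after $x_j$
to zero, and let $I^{(j)} \subseteq R^{(j)}$ be the image of an ideal $I$
under this map. In grevlex, a monomial in $x_1,\ldots,x_j$ exceeds every
monomial of the same degree that involves a later variable. For a nonzero
form $f$ this has two consequences:
\begin{enumerate}
\item[(a)] if $f^{(j)} \neq 0$, then $\lmon(f^{(j)})=\lmon(f)$;
\item[(b)] if $f \in R^{(j)}$ and $x_j$ divides $\lmon(f)$, then $x_j$
divides $f$.
\end{enumerate}
The first lemma restricts the variables in an initial ideal. The argument
is that of Bayer and Stillman \cite{BS}.

\begin{lm} \label{lm:Variables}
Let $I \subseteq R^{(n)}$ be a homogeneous ideal such that $R^{(n)}/I$ is
a free module over $K[x_{s+1},\ldots,x_n]$. Then the minimal generators of
$\lmon(I)$ involve only $x_1,\ldots,x_s$.
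\end{lm}

\begin{proof}
Let $f \in I$ be a nonzero form, and suppose that the last variable in
$m:=\lmon(f)$ is $x_j$ with $j>s$. By (a) and (b), $f^{(j)}=x_j q$ for a
form $q$ with $\lmon(q)=m/x_j$. The module
$R^{(j)}/I^{(j)}=R^{(n)}/(I+\langle x_{j+1},\ldots,x_n \rangle)$ is free
over $K[x_{s+1},\ldots,x_j]$, so multiplication by $x_j$ is injective on
it. Hence $q=h^{(j)}$ for some form $h \in I$. By (a), $\lmon(h)=m/x_j$,
so $m$ is not a minimal generator of $\lmon(I)$.
\end{proof}

The second lemma restricts the degrees. It is a familiar consequence of
Buchberger's criterion: finitely many polynomials are a Gr\"obner basis of
the ideal they generate if all their S-polynomials leave remainder zero on
division by them \cite[Theorem 15.8]{Eisenbud}.

\begin{lm} \label{lm:Degrees}
Let $I \subseteq R^{(n)}$ be generated by forms of degrees at most $d$,
and let $m_1,\ldots,m_r$ be the minimal generators of $\lmon(I)$, in order
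of weakly increasing degree. Then $\deg m_i \leq 2^i d$ for all $i$.
\end{lm}

\begin{proof}
Choose forms $h_j \in I$ with $\lmon(h_j)=m_j$, and suppose that $i$ is
minimal with $\deg m_i>2^i d$. Then every monomial in $\lmon(I)$ of degree
at most $2^i d$ is divisible by one of $m_1,\ldots,m_{i-1}$. So every form
in $I$ of degree at most $2^i d$ leaves remainder zero on division by
$h_1,\ldots,h_{i-1}$. This applies to the given generators of $I$, so
$h_1,\ldots,h_{i-1}$ generate $I$. It also applies to the S-polynomials of
$h_1,\ldots,h_{i-1}$, whose degrees are at most $2 \cdot 2^{i-1}d$. Hence
$h_1,\ldots,h_{i-1}$ is a Gr\"obner basis of $I$. This contradicts the
fact that $m_i$ is a minimal generator.
\end{proof}

\section{Finitely many generic initial ideals} \label{sec:Main}

The following procedure enumerates the sets of monomials in $N$ variables
that Lemma~\ref{lm:Degrees} allows. The principle that ascending chains
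with controlled degrees have computably bounded length goes back to
Seidenberg \cite{Seidenberg}.

\medskip
\begin{algorithmic}
\Procedure{List}{$N,d,S$}
  \State {\bf print} $S$;
  \For{each monomial $m$ in $x_1,\ldots,x_N$ with
       $\deg m \leq 2^{|S|+1}d$}
    \If{no element of $S$ divides $m$}
      \State {\sc List}$(N,d,S \cup \{m\})$;
    \EndIf
  \EndFor
\EndProcedure
\end{algorithmic}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The algorithm sets $d:=\max\{1,d_1,\ldots,d_k\}$, computes $N:=N(k,d)$,
and runs {\sc List}$(N,d,\emptyset)$.

The tree of recursive calls is finitely branching. An infinite branch
would give an infinite sequence of monomials in $x_1,\ldots,x_N$, none of
which divides a later one, and by Dickson's lemma there is no such
sequence. By K\"onig's lemma the tree is finite, so the algorithm halts.

Now let $K,n,f_1,\ldots,f_k$ be as in the theorem, and set $R:=R^{(n)}$
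and $I:=\langle f_1,\ldots,f_k \rangle$. It suffices to show that the
minimal generators of $\gin(I)$ involve only $x_1,\ldots,x_N$. Indeed,
Lemma~\ref{lm:Degrees}, applied to $\gamma I$ for general $\gamma$, then
shows that one branch of {\sc List} adds these generators one at a time
and prints the resulting set.

Initial ideals commute with field extension, and $\GL_n(K)$ is dense in
$\GL_n(\overline{K})$ since $K$ is infinite. So we may assume that $K$ is
algebraically closed. By Proposition~\ref{prop:Small}, the $f_i$ lie in
$A:=K[g_1,\ldots,g_s]$ for a regular sequence of forms $g_1,\ldots,g_s$
with $s \leq N$. The zero set of the $g_i$ is a cone of codimension $s$ in
$K^n$, so it meets a general $s$-dimensional linear subspace only in the
origin. After applying a general element of $\GL_n(K)$ to the $f_i$ and
the $g_i$, we may therefore assume both that $\lmon(I)=\gin(I)$ and that
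the $n$ forms
\[ g_1,\ldots,g_s,\ x_{s+1},\ldots,x_n \]
have the origin as their only common zero.

Any $n$ forms of positive degrees with this last property are a
homogeneous system of parameters of the Cohen--Macaulay ring $R$. So they
are algebraically independent, and $R$ is a free module over the algebra
that they generate \cite[Section I.5]{Stanley}. In our case that algebra
is $A[x_{s+1},\ldots,x_n]$. As a module over it, $R/I$ is thus a direct
sum of copies of
\[ \bigl(A/\langle f_1,\ldots,f_k \rangle_A\bigr)[x_{s+1},\ldots,x_n]. \]
In particular, $R/I$ is free over $K[x_{s+1},\ldots,x_n]$, and
Lemma~\ref{lm:Variables} finishes the proof.
\end{proof}

\begin{re}
If $I \neq R$, the last step shows that $R/I$ has depth at least $n-s$. By
the Auslander--Buchsbaum formula, its projective dimension is at most
$N(k,d)$. Projective dimension is unchanged by field extension, so this
proves Stillman's conjecture over every field.
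\end{re}

\section{Strata and grevlex series} \label{sec:Strata}

The algorithm in \cite{DLL} also describes which tuples
$f=(f_1,\ldots,f_k)$ have which generic initial ideal. Now that variables
and degrees are bounded, this is a matter of linear algebra. Let
$c_{i,\alpha}$ be a variable whose value at $f$ is the coefficient of
$x^\alpha$ in $f_i$. This value is zero if $x^\alpha \notin R^{(n)}$.

\begin{prop} \label{prop:Strata}
From $d_1,\ldots,d_k$ one can compute a finite set $\Delta$ of integer
polynomials in the $c_{i,\alpha}$, and for each $Z \subseteq \Delta$ a
finite set $S_Z$ of monomials, such that the following holds. For $K,n,f$
as in Theorem~\ref{thm:Main}, put
\[ Z(f):=\{p \in \Delta \mid p(\gamma f)=0
   \text{ for all } \gamma \in \GL_n(K)\}. \]
Then $S_{Z(f)}$ minimally generates $\gin\langle f_1,\ldots,f_k \rangle$.
The strata $\{f \mid Z(f)=Z\}$ are locally closed. Moreover, one can
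compute which sets $Z$ occur as $Z(f)$, and in which characteristics.
\end{prop}

\begin{proof}
Let $N$ be as in Section~\ref{sec:Main}, and let $D$ be the largest degree
of a monomial printed there. If $n<N$, read $f^{(N)}$ as $f$. For
$0 \leq e \leq D$, form the Macaulay matrix $M_e$. Its columns are indexed
by the monomials of degree $e$ in $x_1,\ldots,x_N$, in decreasing order,
and its rows are the coefficient vectors of the products
$x^\beta f_i^{(N)}$ with $x^\beta \in R^{(N)}$ of degree $e-d_i$. We view
its entries as variables $c_{i,\alpha}$ or zeros. Let $\Delta$ be the set
of all minors of $M_0,\ldots,M_D$.

For $Z \subseteq \Delta$, define the {\em $Z$-rank} of a set of columns of
$M_e$ as the largest size of a minor in those columns that is not in $Z$,
or as zero if there is none. Call a monomial a {\em $Z$-pivot} if
adjoining its column to the preceding columns raises the $Z$-rank. Let
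$S_Z$ consist of the $Z$-pivots that are minimal under divisibility.

Given $f$, set $I:=\langle f_1,\ldots,f_k \rangle$ and choose $\gamma$ so
general that $\lmon(\gamma I)=\gin(I)$ and that no element of
$\Delta \setminus Z(f)$ vanishes at $\gamma f$. Let $I' \subseteq R^{(N)}$
be the ideal generated by the tuple $f':=(\gamma f)^{(N)}$. The
$Z(f)$-ranks are the actual ranks in the matrices $M_e(f')$, so the
$Z(f)$-pivots are the monomials of degree at most $D$ in $\lmon(I')$. The
minimal generators of $\gin(I)$ lie in $R^{(N)}$ and have degree at most
$D$. They are also the minimal generators of $\lmon(I')$: this follows
from (a) if $n>N$, and is clear if $n \leq N$. Hence they form the set
$S_{Z(f)}$.

Since $K$ is infinite, $p \in Z(f)$ holds if and only if all coefficients
of $p(\gamma f)$, as a polynomial in the entries of a matrix $\gamma$ of
variables, are zero. For fixed $n$ these are finitely many equations for
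$f$ with integer coefficients. So the strata are locally closed, and
$Z(f)$ does not change when $K$ is replaced by $\overline{K}$.

If $n>N$, then $Z(f')=Z(f)$, where $Z(f')$ is formed with $\GL_N(K)$. The
inclusion $\supseteq$ holds because the action of
$\GL_N(K) \subseteq \GL_n(K)$ commutes with truncation, and $\subseteq$
holds by the choice of $\gamma$. So every $Z$ that occurs in a given
characteristic occurs with $n \leq N$ over an algebraically closed field
of that characteristic. This is a first-order condition on the field. The
theory of algebraically closed fields has effective quantifier elimination
(see \cite[Section 3.2]{Marker}), which turns it into an explicit
condition on the characteristic.
\end{proof}

Finally, for a field $L$, let $R_L$ be the ring of {\em grevlex series} of
\cite{DLL}, that is, of formal power series of bounded degree in
$x_1,x_2,\ldots$ over $L$. Leading monomials and truncations make sense in
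$R_L$, and (a) remains true. The next statement is the first theorem of
\cite{DLL}, where it is an ingredient in the proof of
Theorem~\ref{thm:Main}. Here it follows from that theorem by comparing
Hilbert numerators, which were studied in this setting by Snellman
\cite{Snellman}.

\begin{cor} \label{cor:Series}
Let $I \subseteq R_L$ be generated by homogeneous series
$f_1,\ldots,f_k$. Then $I$ has a finite Gr\"obner basis: there are
$h_1,\ldots,h_r \in I$ such that the leading monomial of each nonzero
element of $I$ is divisible by some $\lmon(h_i)$.
\end{cor}

\begin{proof}
Set $J_n:=\lmon(I^{(n)}) \subseteq R^{(n)}=L[x_1,\ldots,x_n]$. By (a), the
monomials in $J_n$ are the leading monomials of elements of $I$ that lie
in $R^{(n)}$. Let $H_n(z)$ be $(1-z)^n$ times the Hilbert series of
$R^{(n)}/J_n$. Hilbert series are unchanged by field extensions, by linear
coordinate changes and by passing to initial ideals, and adjoining a
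variable divides them by $1-z$. So Theorem~\ref{thm:Main}, applied to
$f_1^{(n)},\ldots,f_k^{(n)}$ over $\overline{L}$, shows that the $H_n$
take at most $t$ values.

Choose $n$ such that $H_m=H_n$ for infinitely many $m>n$. For those $m$,
the ideals $J_nR^{(m)} \subseteq J_m$ have the same Hilbert series and
hence coincide. The leading monomial of any nonzero element of $I$ lies in
such a $J_m$. So we may take for $h_1,\ldots,h_r$ any elements of $I$
whose leading monomials generate $J_n$.
\end{proof}

\begin{re}
The strata of Proposition~\ref{prop:Strata} extend to tuples $f$ of
homogeneous series over an infinite field $K$, which is the setting of
\cite{DLL}. For $n \geq N$ the finite sets $Z(f^{(n)})$ weakly decrease
with $n$. They stabilize at the set $Z$ of elements of $\Delta$ that
vanish on the orbit of $f$ under $\bigcup_n \GL_n(K)$. Hence $S_Z$
generates the generic initial ideal of
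$\langle f_1^{(n)},\ldots,f_k^{(n)} \rangle$ for all large $n$.
\end{re}

\begin{thebibliography}{CLM25}

\bibitem[AH20a]{AH}
T.~Ananyan and M.~Hochster,
\emph{Small subalgebras of polynomial rings and Stillman's conjecture},
J. Amer. Math. Soc. \textbf{33} (2020), 291--309.

\bibitem[AH20b]{AH4}
T.~Ananyan and M.~Hochster,
\emph{Strength conditions, small subalgebras, and Stillman bounds in
degree $\leq 4$}, Trans. Amer. Math. Soc. \textbf{373} (2020), 4757--4806.

\bibitem[BS87]{BS}
D.~Bayer and M.~Stillman,
\emph{A criterion for detecting $m$-regularity},
Invent. Math. \textbf{87} (1987), 1--11.

\bibitem[CLM25]{CLM}
G.~Caviglia, Y.~Liang and C.~Meng,
\emph{Explicit Stillman bounds for all degrees}, arXiv:2507.19617.

\bibitem[DLL19]{DLL}
J.~Draisma, M.~Laso\'n and A.~Leykin,
\emph{Stillman's conjecture via generic initial ideals},
Comm. Algebra \textbf{47} (2019), 2384--2395.

\bibitem[Dra19]{Draisma}
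J.~Draisma, \emph{Topological Noetherianity of polynomial functors},
J. Amer. Math. Soc. \textbf{32} (2019), 691--707.

\bibitem[Eis95]{Eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic
geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[ESS19]{ESS}
D.~Erman, S.~V Sam and A.~Snowden,
\emph{Big polynomial rings and Stillman's conjecture},
Invent. Math. \textbf{218} (2019), 413--439.

\bibitem[KLP21]{KLP}
D.~Kazhdan, A.~Lampert and A.~Polishchuk,
\emph{Schmidt rank and singularities}, arXiv:2104.10198.

\bibitem[Lam23]{Lampert}
A.~Lampert, \emph{Small ideals in polynomial rings and applications},
arXiv:2309.16847.

\bibitem[Mar02]{Marker}
D.~Marker, \emph{Model theory: an introduction},
Graduate Texts in Mathematics 217, Springer, 2002.

\bibitem[Sch85]{Schmidt}
W.~M. Schmidt, \emph{The density of integer points on homogeneous
varieties}, Acta Math. \textbf{154} (1985), 243--296.

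\bibitem[Sei71]{Seidenberg}
A.~Seidenberg, \emph{On the length of a Hilbert ascending chain},
Proc. Amer. Math. Soc. \textbf{29} (1971), 443--450.

\bibitem[Sne99]{Snellman}
J.~Snellman, \emph{Generalized Hilbert numerators},
Comm. Algebra \textbf{27} (1999), 321--333.

\bibitem[Sta96]{Stanley}
R.~P. Stanley, \emph{Combinatorics and commutative algebra},
second edition, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
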